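\documentclass[a4paper, 11pt]{article}

\usepackage{amsthm,amsfonts,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lone}{\mathbf{L^1}}
\newcommand{\Linf}{\mathbf{L^\infty}}
\newcommand{\Lloc}{\mathbf{L^1_{loc}}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tv}{TV}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Conservation Laws with Coinciding Smooth Solutions:\\
  A Short Proof of the Third Order Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent Colombo and Guerra proved that if two hyperbolic systems
  of conservation laws on the line have the same quasilinear form,
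  then the $\Lone$ distance between their entropy solutions is cubic
  in the size of the common initial datum. We give a short proof of
  their theorem. The chain rule and the Bianchini--Bressan stability
  theorem bound this distance by the dissipation of a single viscous
  solution. The dissipation is then estimated with the heat kernel and
  the maximum principle. When Riemann coordinates exist, the resulting
  bound is sharper than the original one, since the oscillation of the
  datum replaces that of the solution.
\end{abstract}

\section{Introduction}
\label{sec:Intro}

We compare the entropy solutions of two $n \times n$ Cauchy problems,
\begin{equation}
  \label{eq:two}
  \left\{
    \begin{array}{l}
      \partial_t g (u) + \partial_x f (u) = 0
      \\
      u (0,x) = u_o (x)
    \end{array}
  \right.
  \qquad\mbox{and}\qquad
  \left\{
    \begin{array}{l}
      \partial_t \tilde g (u) + \partial_x \tilde f (u) = 0
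      \\
      u (0,x) = u_o (x) \,,
    \end{array}
  \right.
\end{equation}
which for smooth $u$ both reduce to
$\partial_t u + A (u) \, \partial_x u = 0$. The model case is gas
dynamics, where either energy or entropy may be taken as the third
conserved quantity. The choice matters only after shocks have formed.

Let $S$ and $\tilde S$ be the Standard Riemann Semigroups (SRS) of the
two systems, written in the variable $u$. Colombo and
Guerra~\cite[Theorem~2.1]{CG} proved two local estimates, recalled in
Theorem~\ref{thm:main} below, which refine the bound
\begin{equation}
  \label{eq:cubic}
  \norm{S_t u_o - \tilde S_t u_o}_{\Lone} \leq C \, t \, \tv (u_o)^3 \,.
\end{equation}
Earlier, Saint-Raymond~\cite{SR} had treated the isentropic
approximation of the Euler equations, and Bianchini and
Colombo~\cite{BC} had compared semigroups that share their conserved
variables. For shock curves obtained from different viscosity
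matrices, a third order agreement was found by Alouges and
Merlet~\cite{AM}.

The proof in~\cite{CG}, the only one known to us, uses wave front
tracking. It differentiates the Rankine--Hugoniot conditions three
times, compares the two Riemann solvers on each type of front, and
controls the shocks through a modified Glimm functional.

The present proof replaces all this with one identity. Let $u^\eps$
solve
\begin{equation}
  \label{eq:visc}
  \partial_t u^\eps + A (u^\eps) \, \partial_x u^\eps
  = \eps \, \partial^2_{xx} u^\eps \,,
  \qquad
  u^\eps (0) = u_o \,.
\end{equation}
Since $Dg \, A = Df$, the chain rule gives
\begin{equation}
  \label{eq:chain}
  \partial_t g (u^\eps) + \partial_x f (u^\eps)
  - \eps \, \partial^2_{xx} g (u^\eps)
  =
  - \eps \, D^2 g (u^\eps) (\partial_x u^\eps, \partial_x u^\eps) \,,
\end{equation}
and likewise for $\tilde f, \tilde g$. Thus the \emph{same} function
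solves the viscous versions of both systems~\eqref{eq:two}, up to
errors controlled in $\Lone$ by the dissipation
\begin{equation}
  \label{eq:E}
  \mathcal{E}^\eps (t)
  = \eps \int_0^t \!\! \int_\R |\partial_x u^\eps|^2 \dd x \dd\tau \,.
\end{equation}
Now, $\norm{\partial_x u^\eps (\tau)}_{\Lone}$ is the total variation
of $u^\eps (\tau)$, while $\eps \norm{\partial_x u^\eps}_{\Linf}$
turns out to be quadratic in the oscillation of $u^\eps$. The product
of the two accounts for the cube in~\eqref{eq:cubic}.

The one deep result that we quote is the well posedness theorem of
Bianchini and Bressan~\cite{BB}. It takes the place of the front
tracking theory~\cite{Bressan} quoted in~\cite{CG}, and goes beyond it
in giving stability also for $\eps > 0$. It concerns a single system
and contains no comparison or third order estimate. We also use the
finite propagation speed of the SRS and textbook facts on parabolic
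equations.

Several of our tools have antecedents. Errors are propagated by the
viscous semigroup as in Bressan and Yang~\cite[(1.10)]{BY}, see
also~\cite[Section~16]{BB}. Lemma~\ref{lem:grad} is a variant
of~\cite[Corollary~2.2]{BB}, with the oscillation in place of the
total variation. The localization in Step~3 adapts Bressan's error
formula and covering argument~\cite[Theorem~2.9 and
Chapter~9]{Bressan}. El Hajj and Monneau~\cite{EM} used the parabolic
regularization of diagonal systems for monotone data. The one sided
gradient bound in Lemma~\ref{lem:diag} is a viscous relative of an
estimate of Lax~\cite{Lax}, with a barrier modeled on Glimm type
weights; see~\cite{HJ} for Oleinik estimates obtained by vanishing
viscosity in Temple systems.

The theorem is stated in Section~\ref{sec:Main}, and
Section~\ref{sec:Euler} deals with gas dynamics. The proofs are in
Section~\ref{sec:Proofs}.

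\section{Main Result}
\label{sec:Main}

Let $\Omega \subset \R^n$ be open and bounded. The hypotheses are
those of~\cite{CG}.
\begin{description}
\item[(H1)] The maps $f, g, \tilde f, \tilde g \colon \Omega \to \R^n$
  are smooth, and $g, \tilde g$ are diffeomorphisms onto their
  images. Each of $A = (Dg)^{-1} Df$ and
  $\tilde A = (D\tilde g)^{-1} D\tilde f$ has $n$ distinct real
  eigenvalues at every point. Every characteristic field is genuinely
  nonlinear or linearly degenerate.
\item[(H2)] $A = \tilde A$ on $\Omega$.
\item[(H3)] There are Riemann coordinates, that is, a smooth change of
  variables $\phi = (\phi_1, \ldots, \phi_n)$ such that
  $D\phi_i \cdot r_j = 0$ for $i \neq j$.
\end{description}
Here $r_1, \ldots, r_n$ are right eigenvectors of $A$ for the
eigenvalues $\lambda_1 < \cdots < \lambda_n$, oriented so that
$D\lambda_i \cdot r_i \geq 0$. The dual basis is $l_1, \ldots, l_n$.

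In the variable $w = g (u)$, the first system in~\eqref{eq:two} has
flux $F = f \circ g^{-1}$. If $\mathbb{S}$ is its
SRS~\cite[Definition~9.1]{Bressan}, we set
$S_t = g^{-1} \circ \mathbb{S}_t \circ g$. The semigroup $\tilde S$ is
defined in the same way.

Write $E_i (u_l, u_r)$ for the signed size of the $i$-wave in the Lax
solution of the Riemann problem for the first system. A wave of size
$\sigma$ changes the state by at most a constant times $|\sigma|$. If
$\sigma \geq 0$, it moves the state forward along an integral curve of
$r_i$. Functions of bounded variation are taken right continuous. For
such a function $u$, let $\mu_c$ be the non atomic part of its
derivative. The wave measures of $u$ are
\begin{equation}
  \label{eq:mu}
  \mu_i (u; B)
  =
  \int_B l_i (u) \cdot \mathrm{d}\mu_c
  +
  \sum_{x \in B} E_i \left(u (x-), u (x+)\right) \,,
\end{equation}
and $\mu_i^-$ denotes the negative part of $\mu_i$.

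Fix $\bar u \in \Omega$ and let $\mathcal{U}_\delta$ be the set of
functions $u \colon \R \to \Omega$ with
$\norm{u - \bar u}_{\Linf} < \delta$ and $\tv (u) < \delta$. Let
$\hat\lambda$ bound the moduli of the characteristic speeds of both
systems. For $a < b$, put
\begin{displaymath}
  I_t = [a + \hat\lambda \, t, \, b - \hat\lambda \, t] \,,
  \qquad
  \mathcal{T}_t
  = \left\{ (\tau, x) \colon \tau \in [0,t], \ x \in I_\tau \right\} \,,
\end{displaymath}
where $I_t$ is empty if $2 \hat\lambda \, t > b-a$.

\begin{theorem}
  \label{thm:main}
  Assume~\textbf{(H1)}. There are positive $\delta$ and $C$,
  independent of $a$, $b$, $t$ and $u_o$, such that:
  \begin{enumerate}
  \item The systems~\eqref{eq:two} generate SRSs
    $S \colon \R_+ \times \mathcal{D} \to \mathcal{D}$ and
    $\tilde S \colon \R_+ \times \tilde{\mathcal{D}} \to
    \tilde{\mathcal{D}}$.
  \item $\mathcal{U}_\delta \subseteq \mathcal{D} \cap \tilde{\mathcal{D}}$.
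  \item Under~\textbf{(H2)}, for
    $u_o \in \mathcal{D} \cap \tilde{\mathcal{D}}$ and $t > 0$,
    setting $u (\tau, x) = (S_\tau u_o) (x)$,
    \begin{equation}
      \label{eq:three}
      \norm{S_t u_o - \tilde S_t u_o}_{\Lone (I_t)}
      \leq
      C \, t \, \tv (u_o; I_0) \left(\diam u (\mathcal{T}_t)\right)^2 .
    \end{equation}
  \item Under~\textbf{(H2)} and~\textbf{(H3)}, for the same $u_o$ and
    $t$,
    \begin{equation}
      \label{eq:four}
      \norm{S_t u_o - \tilde S_t u_o}_{\Lone (I_t)}
      \leq
      C \, t \left(\sum_{i=1}^n \mu_i^- (u_o; I_0)\right)
      \left(\diam u_o (I_0)\right)^2 .
    \end{equation}
  \end{enumerate}
\end{theorem}

\noindent This is~\cite[Theorem~2.1]{CG}, except that the last
estimate appears there with $\diam u (\mathcal{T}_t)$. That form
follows from~\eqref{eq:four}, because
$u_o (I_0) \subseteq u (\mathcal{T}_t)$. The separate
results~\cite[Proposition~2.3 and Theorem~2.5]{CG} on the value of $C$
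are not considered here.

\section{Isentropic and Full Euler Equations}
\label{sec:Euler}

A gas with density $\rho$, speed $v$ and specific entropy $s$ obeys
\begin{equation}
  \label{eq:Euler}
  \left\{
    \begin{array}{l}
      \partial_t \rho + \partial_x (\rho \, v) = 0
      \\
      \partial_t (\rho \, v) + \partial_x (\rho \, v^2 + p) = 0
      \\
      \partial_t \left(\frac12 \rho \, v^2 + \rho \, e\right)
      + \partial_x
      \left( \left(\frac12 \rho \, v^2 + \rho \, e + p\right) v \right) = 0 \,.
    \end{array}
  \right.
\end{equation}
The internal energy $e (\rho, s)$ is smooth and
$p = \rho^2 \, \partial_\rho e$. We assume $\partial_s e > 0$,
$\partial_\rho p > 0$ and $\partial^2_{\rho\rho} (\rho \, p) > 0$. Fix
a state $(\bar\rho, \bar v, \bar s)$ with $\bar\rho > 0$. Let
$\tilde S^{3\times3}$ be the SRS of~\eqref{eq:Euler}, and let
$S^{2\times2}$ be that of the isentropic system, which consists of the
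first two equations with $s = \bar s$.

\begin{theorem}[{\cite[Theorem~3.3]{CG}}]
  \label{thm:Euler}
  If $u_o = (\rho_o, v_o)$ is uniformly close to $(\bar\rho, \bar v)$
  and has small total variation, then
  \begin{displaymath}
    \norm{(S^{2\times2}_t u_o, \bar s)
      - \tilde S^{3\times3}_t (u_o, \bar s)}_{\Lone (I_t)}
    \leq
    C \, t \left(\mu_1^- (u_o; I_0) + \mu_2^- (u_o; I_0)\right)
    \left(\diam u_o (I_0)\right)^2 ,
  \end{displaymath}
  where $\mu_1, \mu_2$ are the wave measures of the isentropic system.
\end{theorem}

\noindent In~\cite{CG}, the oscillation of the datum is reached
through the Glimm--Lax theorem~\cite{GL}, as extended
in~\cite{BCM}. Here the maximum principle suffices.

\section{Proofs}
\label{sec:Proofs}

The letter $C$ denotes constants that depend only on the systems near
$\bar u$, and never on $\eps$, on time or on the datum. We start from
the following known result.

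\begin{theorem}[{\cite[Theorem~1]{BB}}]
  \label{thm:BB}
  Let $B (z)$ be a smooth, strictly hyperbolic matrix defined near
  $\bar z \in \R^n$. There are $\delta_o, L > 0$ such that, for all
  $\eps > 0$ and all $z_o$ with
  $\norm{z_o - \bar z}_{\Linf} < \delta_o$ and $\tv (z_o) < \delta_o$,
  the system
  $\partial_t z + B (z) \, \partial_x z = \eps \, \partial^2_{xx} z$
  has a unique global solution $t \mapsto \Sigma^\eps_t z_o$ with
  datum $z_o$. For any two such data $z_o, z_1$,
  \begin{align}
    \label{eq:BV}
    \tv (\Sigma^\eps_t z_o)
    & \leq L \, \tv (z_o) \,,
    \\
    \label{eq:Lip}
    \norm{\Sigma^\eps_t z_o - \Sigma^\eps_t z_1}_{\Lone}
    & \leq L \norm{z_o - z_1}_{\Lone} \,,
    \\
    \label{eq:time}
    \norm{\Sigma^\eps_t z_o - \Sigma^\eps_s z_o}_{\Lone}
    & \leq L \left(|t-s| + |\sqrt{\eps t} - \sqrt{\eps s}|\right) .
  \end{align}
  As $\eps \to 0$, $\Sigma^\eps_t z_o$ converges in $\Lloc$. If $B$ is
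  the Jacobian of a flux whose fields are genuinely nonlinear or
  linearly degenerate, the limit is the front tracking solution, that
  is, the orbit of the SRS.
\end{theorem}

With $B = A$, this defines the solution $u^\eps$
of~\eqref{eq:visc}. With $B = DF$, it defines a semigroup
$\mathbb{S}^\eps$, and
$S^\eps_t = g^{-1} \circ \mathbb{S}^\eps_t \circ g$ converges to
$S_t$. The second system similarly yields $\tilde S^\eps$.

All data below lie in $\mathcal{U}_\eta$, for a fixed and sufficiently
small $\eta$. Each function to which we apply Theorem~\ref{thm:BB}
comes from such a datum through a bounded number of flows, truncations
and changes of variables, so it is small as well.

In the three lemmas, \textbf{(H1)} is assumed and $u_o$ is
\emph{regular}, meaning that it is smooth and each of its derivatives
is bounded. We set $M = \norm{u_o'}_{\Linf}$. By parabolic regularity,
for fixed $\eps$ the viscous solutions are then smooth, with bounded
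derivatives on each strip $[0,T] \times \R$.

\begin{lemma}
  \label{lem:dist}
  $\norm{u^\eps (t) - S^\eps_t u_o}_{\Lone} \leq C \, \mathcal{E}^\eps (t)$
  for all $t, \eps > 0$.
\end{lemma}

\begin{proof}
  Let $w = g (u^\eps)$ and let $R$ be the right hand side
  of~\eqref{eq:chain}. For fixed $\tau$, the difference
  $y (s) = w (\tau+s) - \mathbb{S}^\eps_s w (\tau)$ vanishes at $s=0$
  and solves
  \begin{displaymath}
    \partial_s y - \eps \, \partial^2_{xx} y
    =
    R (\tau+s)
    - \partial_x \left[F \left(w (\tau+s)\right)
      - F \left(\mathbb{S}^\eps_s w (\tau)\right)\right] .
  \end{displaymath}
  The bracket is bounded by $C |y|$, and the $x$-derivative of the
  heat kernel has $\Lone$ norm $(\pi \eps s)^{-1/2}$. Hence
  $Y = \sup_{s \in [0,h]} \norm{y (s)}_{\Lone}$, which is finite
  by~\eqref{eq:time}, satisfies
  \begin{displaymath}
    Y \leq \int_\tau^{\tau+h} \norm{R (s)}_{\Lone} \dd s
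    + C \sqrt{h/\eps} \; Y \,.
  \end{displaymath}
  Take $h = t/m$, with the integer $m$ so large that the last term is
  at most $Y/2$. Telescoping and~\eqref{eq:Lip} give
  \begin{displaymath}
    \norm{w (t) - \mathbb{S}^\eps_t w (0)}_{\Lone}
    \leq
    L \sum_{k=0}^{m-1} \norm{w (kh+h) - \mathbb{S}^\eps_h w (kh)}_{\Lone}
    \leq
    2 L \int_0^t \norm{R (s)}_{\Lone} \dd s
    \leq
    C \, \mathcal{E}^\eps (t) \,.
  \end{displaymath}
  Finally, $g^{-1}$ is Lipschitz near $g (\bar u)$.
\end{proof}

\begin{lemma}
  \label{lem:grad}
  Let $d_\eps = \diam u^\eps (\R_+ \times \R)$. Then
  \begin{equation}
    \label{eq:grad}
    \eps \norm{\partial_x u^\eps}_{\Linf} \leq C \, (\eps M + d_\eps^2) \,,
  \end{equation}
  and consequently
  $\limsup_{\eps \to 0} \mathcal{E}^\eps (t) \leq C \, t \, \tv (u_o)^3$.
\end{lemma}

\begin{proof}
  We may assume $d_\eps > 0$. Put $u_* = u_o (0)$, $A_* = A (u_*)$,
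  $z = u^\eps - u_*$ and $N = \sup_{[0,T] \times \R} |\partial_x z|$.
  For any $k > 0$,
  \begin{displaymath}
    \partial_t z + A_* \, \partial_x z - \eps \, \partial^2_{xx} z + k \, z = Q \,,
    \qquad \mbox{where} \quad
    Q = k \, z + \left(A_* - A (u^\eps)\right) \partial_x z \,,
  \end{displaymath}
  and $|Q| \leq C \, d_\eps (k+N)$ on $[0,T] \times \R$. In an
  eigenbasis of $A_*$, the fundamental solution $G$ of
  $\partial_t + A_* \partial_x - \eps \partial^2_{xx}$ is diagonal and
  its entries are translated heat kernels. Thus
  $\norm{G (s)}_{\Lone} \leq C$ and
  $\norm{\partial_x G (s)}_{\Lone} \leq C / \sqrt{\eps s}$. From
  \begin{displaymath}
    \partial_x z (t)
    = e^{-kt} \, G (t) * u_o'
    + \int_0^t e^{-ks} \, \partial_x G (s) * Q (t-s) \dd s
  \end{displaymath}
  we get $N \leq C_1 M + C_1 \, d_\eps (k+N) / \sqrt{\eps k}$, with
  $C_1$ depending only on $A$. The choice
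  $k = 4 \, C_1^2 \, d_\eps^2 / \eps$ yields $N \leq 2 \, C_1 M + k$
  for every $T$, which is~\eqref{eq:grad}.

  By~\eqref{eq:time}, the limit of $u^\eps (t)$ at $-\infty$ does not
  depend on $t$. So~\eqref{eq:BV} gives $d_\eps \leq C \tv (u_o)$ and
  $\mathcal{E}^\eps (t) \leq \eps \norm{\partial_x u^\eps}_{\Linf} L
  \, t \, \tv (u_o)$. The second claim now follows
  from~\eqref{eq:grad}.
\end{proof}

Next, $\tv^+$ and $\tv^-$ denote the positive and negative variations
of a scalar function. We use the maximum principle for bounded
solutions and subsolutions of scalar linear parabolic equations with
bounded coefficients on a strip~\cite[Chapter~2]{Friedman}.

\begin{lemma}
  \label{lem:diag}
  Suppose that $A = \mathrm{diag} (\lambda_1, \ldots, \lambda_n)$ and
  $\partial_{u_i} \lambda_i \geq 0$ for all $i$. Then
  \begin{displaymath}
    \limsup_{\eps \to 0} \mathcal{E}^\eps (t)
    \leq
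    C \, t \left(\sum_{i=1}^n \tv^- (u_{o,i})\right)
    \left(\diam u_o (\R)\right)^2 .
  \end{displaymath}
\end{lemma}

\begin{proof}
  Let
  $\mathcal{L}_j = \partial_t + \lambda_j (u^\eps) \, \partial_x -
  \eps \, \partial^2_{xx}$ and $q_j = \partial_x u_j^\eps$. Since
  $\mathcal{L}_j u^\eps_j = 0$, the maximum principle gives
  $d_\eps \leq \sqrt{n} \, \diam u_o (\R)$.

  Let $y_j^\pm$ be the bounded solutions of
  $\mathcal{L}_j \, y_j^\pm = 0$ with data
  $\int_{-\infty}^x (u_{o,j}')^\pm$. The maximum principle, applied to
  $y_j^\pm$ and to $\partial_x y_j^\pm$, shows that
  $0 \leq y_j^\pm \leq \tv^\pm (u_{o,j})$ and
  $\partial_x y_j^\pm \geq 0$. By uniqueness,
  $u_j^\eps = u_{o,j} (-\infty) + y_j^+ - y_j^-$. Therefore, at all
  times,
  \begin{equation}
    \label{eq:pm}
    |q_j| \leq \partial_x (y_j^+ + y_j^-) \,,
    \qquad
    \int_\R q_j^\pm \dd x \leq \tv^\pm (u_{o,j}) \,.
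  \end{equation}

  Fix $i$. We claim that $q_i \leq 3M$. Differentiating
  $\mathcal{L}_i u_i^\eps = 0$ gives
  \begin{displaymath}
    (\mathcal{L}_i + \beta) \, q_i
    = - (\partial_{u_i} \lambda_i) \, q_i^2 \leq 0 \,,
    \qquad \mbox{where} \quad
    \beta = \sum_{j \neq i} (\partial_{u_j} \lambda_i) \, q_j \,.
  \end{displaymath}
  Choose $c, \kappa > 0$ so that $|\lambda_i - \lambda_j| \geq c$ and
  $|\partial_{u_j} \lambda_i| \leq \kappa$ near $\bar u$ for all
  $j \neq i$, and set
  \begin{displaymath}
    P = M \left(2 + \frac{3\kappa}{c}
      \sum_{j \neq i} \sgn (i-j) \, (y_j^+ + y_j^-)\right) .
  \end{displaymath}
  As $\eta$ is small, $(3\kappa / c) \sum_j \tv (u_{o,j}) \leq 1$, so
  that $M \leq P \leq 3M$. Moreover,
  $\mathcal{L}_i \, y_j^\pm = (\lambda_i - \lambda_j) \, \partial_x
  y_j^\pm$. Hence, by~\eqref{eq:pm},
  \begin{displaymath}
    \mathcal{L}_i P
    \geq 3 M \kappa \sum_{j \neq i} |q_j|
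    \geq |\beta| \, P \,.
  \end{displaymath}
  Thus $(\mathcal{L}_i + \beta) (q_i - P) \leq 0$, and
  $q_i \leq M \leq P$ at time $0$. The maximum principle yields
  $q_i \leq P \leq 3M$, as claimed.

  We now use the claim where $q_i > 0$ and~\eqref{eq:grad} where
  $q_i < 0$. Together with~\eqref{eq:pm}, they give
  \begin{displaymath}
    \eps \int_\R q_i^2 \dd x
    \leq
    3 \, \eps M \, \tv^+ (u_{o,i})
    + C \left(\eps M + \left(\diam u_o (\R)\right)^2\right) \tv^- (u_{o,i}) \,.
  \end{displaymath}
  Sum over $i$, integrate in time and let $\eps \to 0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
  We may assume that $I_t$ has positive length.

  \medskip\noindent\textbf{Step~1:} Items~1.~and~2., and finite
  propagation speed.

  As in~\cite{CG}, the first two items restate the well posedness
  theory. Theorem~\ref{thm:BB} provides $S$ and $\tilde S$, which
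  inherit~\eqref{eq:BV} and~\eqref{eq:Lip} with a constant $C$ in
  place of $L$. As $\mathcal{D}$ and $\tilde{\mathcal{D}}$ we take the
  $\Lloc$ closures of the forward orbits of $\mathcal{U}_\delta$. They
  lie in $\mathcal{U}_\eta$ if $\delta$ is small.

  An SRS has finite propagation speed~\cite[Chapters~7--9]{Bressan}:
  if two data agree on $\left]a,b\right[$, their orbits agree a.e.~on
  $I_t$ at time $t$. For an open interval $J$, let $v^J$ be the
  function that equals $v$ on $J$ and is extended outside $J$ by its
  limits at the endpoints, so that $\tv (v^J) = \tv (v; J)$. Then
  \begin{equation}
    \label{eq:local}
    \tv (S_t v; \mathrm{int}\, I_t) \leq C \, \tv (v; I_0) \,,
    \qquad
    \norm{\tilde S_t v - \tilde S_t v_1}_{\Lone (I_t)}
    \leq C \norm{v - v_1}_{\Lone (I_0)} \,.
  \end{equation}
  For the first bound, replace $v$ by $v^{]a,b[}$. For the second,
  replace both data by $\bar u$ outside $I_0$.

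  \medskip\noindent\textbf{Step~2:} Under~\textbf{(H2)}, the
  bound~\eqref{eq:cubic} holds on $\mathcal{U}_\eta$.

  Let $u_o$ be regular. By~\textbf{(H2)}, Lemma~\ref{lem:dist} applies
  to both systems with the same $u^\eps$, so
  $\|S^\eps_t u_o - \tilde S^\eps_t u_o\|_{\Lone} \leq C \,
  \mathcal{E}^\eps (t)$. Letting $\eps \to 0$,
  \begin{equation}
    \label{eq:key}
    \norm{S_t u_o - \tilde S_t u_o}_{\Lone}
    \leq C \limsup_{\eps \to 0} \mathcal{E}^\eps (t) \,,
  \end{equation}
  and Lemma~\ref{lem:grad} gives~\eqref{eq:cubic}. The mollifications
  of a general $u_o$ are regular, have no larger total variation, and
  their $\Lone$ distance from $u_o$ tends to $0$. Since $S_t$ and
  $\tilde S_t$ are Lipschitz, \eqref{eq:cubic} extends to $u_o$.

  \medskip\noindent\textbf{Step~3:} Proof of~3.

  Let $d = \diam u (\mathcal{T}_t)$. If $d = 0$, then $u_o$ is
  constant on $I_0$ and both sides of~\eqref{eq:three}
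  vanish. Otherwise, fix $\tau \in \left[0,t\right[$ and put
  $v = u (\tau)$. Choose a partition $x_0 < \cdots < x_m$ of $I_\tau$,
  with $m \geq 2$, such that $v$ has variation at most $d$ on each
  $\left]x_{k-1}, x_k\right[$. The jumps of $v$ inside $I_\tau$ are
  also at most $d$. So the intervals
  $J_k = \left]x_{k-1}, x_{k+1}\right[$, for $0 < k < m$, satisfy
  \begin{displaymath}
    \tv (v; J_k) \leq 3 \, d \,,
    \qquad
    \sum_k \tv (v; J_k)
    \leq 2 \, \tv (v; \mathrm{int}\, I_\tau)
    \leq C \, \tv (u_o; I_0) \,.
  \end{displaymath}
  For small $h > 0$, the intervals
  $[x_{k-1} + \hat\lambda h, \, x_{k+1} - \hat\lambda h]$ cover
  $I_{\tau+h}$. Applying~\eqref{eq:cubic} to each $v^{J_k}$ and using
  the finite propagation speed, we obtain for such $h$
  \begin{equation}
    \label{eq:short}
    \norm{S_h v - \tilde S_h v}_{\Lone (I_{\tau+h})}
    \leq C \, h \sum_k \tv (v; J_k)^3
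    \leq C \, h \, d^2 \, \tv (u_o; I_0) \,.
  \end{equation}
  Now let
  $\omega (\tau) = \|\tilde S_{t-\tau} u (\tau) - \tilde S_t
  u_o\|_{\Lone (I_t)}$. For $0 < h \leq t - \tau$, the second bound
  in~\eqref{eq:local}, with $I_{\tau+h}$ as initial interval, gives
  \begin{displaymath}
    |\omega (\tau+h) - \omega (\tau)|
    \leq C \norm{S_h u (\tau) - \tilde S_h u (\tau)}_{\Lone (I_{\tau+h})} \,.
  \end{displaymath}
  Hence $\omega$ is Lipschitz by~\eqref{eq:cubic}, and
  $\omega' \leq C \, d^2 \, \tv (u_o; I_0)$
  a.e.~by~\eqref{eq:short}. Since $\omega (0) = 0$ and $\omega (t)$ is
  the left hand side of~\eqref{eq:three}, item~3.~follows.

  \medskip\noindent\textbf{Step~4:} Proof of~4.

  Choose the signs of the $\phi_i$ so that $D\phi_i = \gamma_i \, l_i$
  with $\gamma_i > 0$ near $\bar u$, and take $\phi (u)$ as the
  unknown in~\eqref{eq:two}. This preserves~\textbf{(H1)},
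  \textbf{(H2)} and the conserved variables. The new matrix
  $D\phi \, A \, (D\phi)^{-1}$ is as in Lemma~\ref{lem:diag}. We
  combine that lemma with~\eqref{eq:key}, both written in the new
  unknown. Mollifying $\phi (v)$ increases neither the diameter of its
  range nor the negative variations of its components, so regularity
  can be dropped as in Step~2. Since $\phi$ is bi-Lipschitz near
  $\bar u$, every small datum $v$ satisfies
  \begin{displaymath}
    \norm{S_t v - \tilde S_t v}_{\Lone}
    \leq
    C \, t \left(\sum_{i=1}^n \tv^- \left(\phi_i (v)\right)\right)
    \left(\diam v (\R)\right)^2 .
  \end{displaymath}
  Take $v = u_o^J$ with $J = \left]a,b\right[$. By the finite
  propagation speed, \eqref{eq:four} is reduced to
  \begin{equation}
    \label{eq:neg}
    \tv^- \left(\phi_i (u_o); J\right)
    \leq C \sum_{j=1}^n \mu_j^- (u_o; J) \,.
  \end{equation}
  By the chain rule, the non atomic part of the derivative of
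  $\phi_i (u_o)$ is $\gamma_i (u_o) \, l_i (u_o) \cdot \mu_c$. Its
  negative part is thus at most $C$ times the non atomic part of
  $\mu_i^-$. At a jump, $u_o (x-)$ is joined to $u_o (x+)$ by $n$
  waves of sizes $\sigma_j = \mu_j (u_o; \{x\})$. A wave with
  $\sigma_j \geq 0$ does not decrease $\phi_i$, because
  $D\phi_i \cdot r_j \geq 0$. A wave with $\sigma_j < 0$ changes
  $\phi_i$ by at most $C |\sigma_j|$. So $\phi_i (u_o)$ drops at $x$
  by at most $C \sum_j \mu_j^- (u_o; \{x\})$. This
  proves~\eqref{eq:neg}, and the theorem.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:Euler}]
  It is classical~\cite[Chapter~7]{Dafermos} that, near the reference
  state, each of the two systems has the properties listed
  in~\textbf{(H1)}, and that the isentropic one has Riemann
  coordinates $\phi (\rho, v)$. Orient them as in Step~4. Take
  $\phi (\rho, v)$ as the unknown of the isentropic system and
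  $\left(\phi (\rho, v), s\right)$ as that of~\eqref{eq:Euler}.

  In quasilinear form, the last equation of~\eqref{eq:Euler} is
  $\partial_t s + v \, \partial_x s = 0$, and for $s \equiv \bar s$
  the other two are the isentropic ones. Hence, if $u^\eps$
  solves~\eqref{eq:visc} for the isentropic system, then
  $(u^\eps, \bar s)$ solves~\eqref{eq:visc} for~\eqref{eq:Euler}, with
  the same dissipation. Applying Lemma~\ref{lem:dist} to each system,
  we get for regular data
  \begin{displaymath}
    \norm{(S^{2\times2}_t u_o, \bar s) - \tilde S^{3\times3}_t (u_o, \bar s)}_{\Lone}
    \leq C \limsup_{\eps \to 0} \mathcal{E}^\eps (t) \,.
  \end{displaymath}
  Lemma~\ref{lem:diag} applies to $u^\eps$, and we conclude as in
  Step~4.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AM} F.~Alouges and B.~Merlet. Approximate shock curves for
  non-conservative hyperbolic systems in one space
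  dimension. \emph{J. Hyperbolic Differ. Equ.}, 1:769--788, 2004.

\bibitem{BB} S.~Bianchini and A.~Bressan. Vanishing viscosity
  solutions of nonlinear hyperbolic systems. \emph{Ann. of Math. (2)},
  161:223--342, 2005.

\bibitem{BC} S.~Bianchini and R.~M. Colombo. On the stability of the
  standard Riemann semigroup. \emph{Proc. Amer. Math. Soc.},
  130:1961--1973, 2002.

\bibitem{BCM} S.~Bianchini, R.~M. Colombo, and F.~Monti. $2\times2$
  systems of conservation laws with $L^\infty$
  data. \emph{J. Differential Equations}, 249:3466--3488, 2010.

\bibitem{Bressan} A.~Bressan. \emph{Hyperbolic Systems of Conservation
    Laws. The One-Dimensional Cauchy Problem}. Oxford University
  Press, 2000.

\bibitem{BY} A.~Bressan and T.~Yang. On the convergence rate of
  vanishing viscosity approximations. \emph{Comm. Pure Appl. Math.},
  57:1075--1109, 2004. Numbering as in arXiv:math/0307141.

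\bibitem{CG} R.~M. Colombo and G.~Guerra. Conservation laws with
  coinciding smooth solutions but different conserved
  variables. \emph{Z. Angew. Math. Phys.}, 69(2), 2018. Numbering as
  in arXiv:1801.06225.

\bibitem{Dafermos} C.~M. Dafermos. \emph{Hyperbolic Conservation Laws
    in Continuum Physics}. Springer, fourth edition, 2016.

\bibitem{EM} A.~El Hajj and R.~Monneau. Diagonal hyperbolic systems
  with large and monotone data. Part~I: Global continuous
  solutions. arXiv:0904.1841, 2009.

\bibitem{Friedman} A.~Friedman. \emph{Partial Differential Equations
    of Parabolic Type}. Prentice-Hall, 1964.

\bibitem{GL} J.~Glimm and P.~D. Lax. \emph{Decay of Solutions of
    Systems of Nonlinear Hyperbolic Conservation
    Laws}. Mem. Amer. Math. Soc., No.~101, 1970.

\bibitem{HJ} B.~Haspot and A.~Jana. Oleinik estimate for a class of
  Temple systems via vanishing viscosity limit. arXiv:2611.34833,
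  2026.

\bibitem{Lax} P.~D. Lax. Development of singularities of solutions of
  nonlinear hyperbolic partial differential
  equations. \emph{J. Math. Phys.}, 5:611--613, 1964.

\bibitem{SR} L.~Saint-Raymond. Isentropic approximation of the
  compressible Euler system in one space
  dimension. \emph{Arch. Ration. Mech. Anal.}, 155:171--199, 2000.

\end{thebibliography}
}

\end{document}
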